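\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\reals}{\mathbb R}
\newcommand{\integers}{\mathbb Z}
\newcommand{\kk}{{\boldsymbol k}}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\HH}{\mathcal H}

\title{Homomesy and solitons for tropical $T$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Chin's homomesy conjecture for all Zamolodchikov periodic exchange matrices.
We also prove soliton resolution and speed conservation, conjectured by Galashin and Pylyavskyy, for all affine $\boxtimes$ finite quivers and all real initial data, with a sharp bound on the number of interactions.
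The proofs are uniform.
Their main tool is a monotonicity theorem for the signs that occur along an arbitrary sequence of mutations, obtained by comparing a mutation map with its linearizations in the dominance order.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Given commuting matrices $\Gamma$ and $\Delta$ that describe a red graph and a blue graph on the same bipartite set of $n$ vertices, the tropical $T$-system is the recurrence
\[T(t+1)+T(t-1)=\max\bigl(\Gamma\,T(t),\,\Delta\,T(t)\bigr).\]
Each entry of this equation is a tropical cluster mutation, and is called red or blue according to which term is larger.
The system is periodic exactly when both graphs are unions of Dynkin diagrams of finite type.
This is due to Keller~\cite{Keller} for products of diagrams, to Galashin and Pylyavskyy~\cite{GP1} for quivers, and to Chin~\cite{Chin} in general.
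Writing $h_\Gamma$ and $h_\Delta$ for the Coxeter numbers, the system repeats after $2(h_\Gamma+h_\Delta)$ units of time.

The pattern of colors depends on the initial data.
Chin conjectured that nevertheless, for generic data, one such period always contains exactly $nh_\Gamma$ red mutations.
(See~\cite{Chin} and the introduction to~\cite{CP}, where the statement is phrased as a homomesy.)
Chin and Pylyavskyy~\cite{CP} proved this when one of the graphs has no edges, using geometric models in the classical types and a computer in the exceptional types.
Chen~\cite{Chen} treats products of two simply laced diagrams.
We prove the conjecture in every case, including products that are not simply laced and pairs $(\Gamma,\Delta)$ that are not products.
In fact, we determine the count on every half-period, separately for each value of the symmetrizer (Theorem~\ref{finite main}).

When $\Gamma$ is of affine type and $\Delta$ is of finite type, the components of $\Gamma$ are called affine slices, and a blue mutation is an interaction among slices.
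For the quivers of type $\hat A\otimes A$, Galashin and Pylyavskyy~\cite[Part~4]{GP2} showed that the slices behave like solitons.
They move independently at constant speeds in the distant past and future (soliton resolution), and the two lists of speeds agree up to a diagram automorphism (speed conservation).
They conjectured the same behavior for the other affine $\boxtimes$ finite quivers.
We prove both statements, for real initial data and without assuming that the graphs are simply laced (Theorem~\ref{affine main}).
Moreover, an entire orbit contains at most $nh_\Delta/2$ blue mutations, and this bound is attained (Theorem~\ref{blue bound}).

The main ingredient is a fact about arbitrary exchange matrices.
Mutate a vector $\lambda$ along any sequence of indices, and count the steps at which the entry being mutated is positive.
We show that, on generic vectors, this count is a weakly increasing function of the entries of~$\lambda$ (Theorem~\ref{monotone}).
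The individual signs need not be monotone.
It follows that the count is trapped between its values at a positive vector and at a negative vector.
For a $T$-system those two values are easy to compute, and in the periodic case they coincide.

The method comes from the work of Reading, Rupel, and Stella~\cite{RRS} on dominance regions, which are the geometric form of Qin's dominance order~\cite{Qin}.
In \cite[Section~2.3]{RRS}, a mutation map is compared with the linear map that agrees with it on one domain, and the comparison is expressed by a cone spanned by columns of an exchange matrix.
In \cite[Section~2.5]{RRS}, two opposite bounds of this kind force a dominance region to be a point.
The comparison in~\cite{RRS} applies to a cone and requires a red sequence.
We use a pointwise comparison that holds for every sequence (Proposition~\ref{dominance}), and we read off from it what happens to the count when $\lambda$ crosses a hyperplane.
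Both homomesy and speed conservation then come from a pair of opposite bounds.
(For periodic sequences, a weighted version of the count is also governed by Nakanishi's dilogarithm identities.
See Remark~\ref{dilog}.)

\section{Sign counts}
In this section, we prove the monotonicity theorem and determine when the count is constant.
The only substantial fact about cluster algebras that we use is the Laurent phenomenon~\cite{ca1}.

\subsection{Definitions and background}
Let $B=[b_{ij}]$ be an $n\times n$ exchange matrix, and let $D$ be a diagonal matrix with positive entries $d_1,\ldots,d_n$ such that $DB$ is skew-symmetric.
Vectors are columns unless we say otherwise, $\e_k$ is a standard basis vector, and $[a]_+=\max(a,0)$.
Inequalities, maxima, and $[\,\cdot\,]_+$ are applied entrywise.

The \newword{mutation map} $\eta_k^B:\reals^n\to\reals^n$ of~\cite{universal} sends $\lambda$ to the vector $\lambda'$ with $\lambda'_k=-\lambda_k$ and
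\[\lambda'_i=\lambda_i+[b_{ik}]_+[\lambda_k]_+-[-b_{ik}]_+[-\lambda_k]_+\qquad\text{for }i\neq k.\]
This is the rule for mutating an extra column placed beside $B$.
(In~\cite{RRS}, this map is written $\eta_k^{B^T}$.)
It is a homeomorphism with inverse $\eta_k^{\mu_k(B)}$.

Fix a sequence $\kk=k_r\cdots k_1$ of indices, to be applied from right to left.
Set $B_0=B$ and $\lambda^{(0)}=\lambda$, and for $p=1,\ldots,r$ set
\[B_p=\mu_{k_p}(B_{p-1}),\qquad
\lambda^{(p)}=\eta_{k_p}^{B_{p-1}}\bigl(\lambda^{(p-1)}\bigr),\qquad
s_p(\lambda)=\lambda^{(p-1)}_{k_p}.\]
Write $\eta_\kk(\lambda)=\lambda^{(r)}$.
The functions $s_p$ are continuous and commute with positive scaling.
Call $\lambda$ \newword{generic} if $s_p(\lambda)\ne0$ for all $p$.
The \newword{sign count} $N(\lambda)$ is the number of $p$ with $s_p(\lambda)>0$.
For each number $d$, let $N_d(\lambda)$ be the number of these $p$ that have $d_{k_p}=d$.
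We will prove the following theorem.

\begin{theorem}\label{monotone}
Suppose $B$ is any exchange matrix and $\kk$ is any sequence of indices.
If $\lambda\le\lambda'$ and $\lambda'$ is generic, then $N_d(\lambda)\le N_d(\lambda')$ for every $d$.
\end{theorem}

We recall some matrices from \cite[(3.2)]{ca3} and \cite[Section~2.1]{RRS}.
For $\ep\in\{\pm1\}$, let $E_{\ep,k}^B$ agree with the identity matrix outside column $k$, with $kk$-entry $-1$ and $ik$-entry $[\ep b_{ik}]_+$ for $i\ne k$.
Let $F_{\ep,k}^B$ agree with the identity matrix outside row $k$, with $kk$-entry $-1$ and $kj$-entry $[-\ep b_{kj}]_+$ for $j\neq k$.
Both are integer involutions.
For either choice of $\ep$, direct computation gives
\begin{gather}
\mu_k(B)=E_{\ep,k}^B\,B\,F_{\ep,k}^B,\qquad F_{\ep,k}^B=D^{-1}(E_{\ep,k}^B)^TD,\label{EBF}\\
\eta_k^B(\lambda)=E_{\ep,k}^B\bigl(\lambda+[-\ep\lambda_k]_+B\e_k\bigr).\label{one step}
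\end{gather}

More generally, let $M=[m_{ij}]$ be an $n\times m$ matrix whose first $n$ columns form~$B$.
Define the $m\times m$ involution $F_{\ep,k}^M$ by the same rule, using row $k$ of $M$.
Then $\mu_k(M)=E_{\ep,k}^BMF_{\ep,k}^M$, by \eqref{EBF} and by \eqref{one step} applied to the extra columns.
The \newword{tropical exchange} at $k\le n$ replaces $M$ by $\mu_k(M)$ and replaces $x\in\reals^m$ by the vector $x'$ that differs from $x$ only in the entry
\[x'_k=-x_k+\max\Bigl(\sum_j[m_{kj}]_+x_j,\ \sum_j[-m_{kj}]_+x_j\Bigr).\]

\begin{lemma}\label{exchange}
Let $\lambda=-Mx$.
Then $x'=F_{\ep,k}^Mx+[-\ep\lambda_k]_+\e_k$ for either choice of $\ep$, and $-\mu_k(M)x'=\eta_k^B(\lambda)$.
\end{lemma}
\begin{proof}
The $k$-entry of $F_{\ep,k}^Mx$ is $-x_k+\sum_j[-\ep m_{kj}]_+x_j$.
The other sum in the maximum exceeds this sum by $\ep\sum_jm_{kj}x_j=-\ep\lambda_k$, which proves the first assertion.
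If we choose $\ep$ with $\ep\lambda_k\ge0$, then $-\mu_k(M)x'=-E_{\ep,k}^BMx=\eta_k^B(\lambda)$.
\end{proof}

The next lemma is well known.
For $T$-systems, it is \cite[Lemma~6.3]{GP1}.

\begin{lemma}\label{convex}
After any sequence of tropical exchanges, each entry of the resulting vector is a convex function of the starting vector $x$.
\end{lemma}
\begin{proof}
Perform the corresponding mutations in the cluster pattern with extended exchange matrix $M^T$, and evaluate at the initial cluster $(e^{ux_1},\ldots,e^{ux_m})$.
Let $f$ be the resulting cluster variable.
By induction on the number of mutations, the entry in question is $\lim_{u\to\infty}u^{-1}\log f$.
On the other hand, $f$ is a Laurent polynomial in the initial cluster.
For $x$ outside a finite union of hyperplanes, the limit is therefore the maximum of $a^Tx$ over the exponent vectors $a$ of $f$.
The two descriptions are continuous in $x$, so they agree everywhere, and the second is convex.
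\end{proof}

\subsection{Linearizing the mutation map}\label{lin sec}
Fix a generic vector $\zeta$.
Let $\ep_p$ be the sign of $s_p(\zeta)$, and define
\[E_p=E_{\ep_p,k_p}^{B_{p-1}},\qquad F_p=F_{\ep_p,k_p}^{B_{p-1}},\qquad
L_p=E_p\cdots E_1,\qquad c_p=F_1\cdots F_{p-1}\e_{k_p}.\]
Thus $L_r$ is the linear map that agrees with $\eta_\kk$ near $\zeta$.
By \eqref{EBF},
\begin{equation}\label{c facts}
B_{p-1}\e_{k_p}=L_{p-1}Bc_p\qquad\text{and}\qquad c_p=d_{k_p}D^{-1}L_{p-1}^T\e_{k_p}.
\end{equation}
For an arbitrary $\lambda\in\reals^n$, define
\[\alpha_p(\lambda)=\sum_{q=1}^p\,[-\ep_qs_q(\lambda)]_+\,c_q.\]
The vectors $c_q$ may have negative entries.
Even so, $L_r^{-1}\eta_\kk(\lambda)$ always lies in the dominance cone $\{\lambda+B\alpha:\alpha\ge0\}$, in the following precise sense.

\begin{proposition}\label{dominance}
For every $\lambda\in\reals^n$,
\begin{enumerate}
\item\label{formula} $\lambda^{(p)}=L_p\bigl(\lambda+B\alpha_p(\lambda)\bigr)$ for $p=0,\ldots,r$, and
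\item\label{nonneg} $\alpha_r(\lambda)\ge0$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{one step} and \eqref{c facts},
\[\lambda^{(p)}=E_p\bigl(\lambda^{(p-1)}+[-\ep_ps_p(\lambda)]_+L_{p-1}Bc_p\bigr),\]
so Assertion~\eqref{formula} follows by induction on $p$.

For Assertion~\eqref{nonneg}, we run the sequence backwards.
Let $z=\eta_\kk(\lambda)$, let $M_r$ be the $n\times2n$ matrix $[\,B_r\ \ {-I}\,]$, and let $x^{(r)}\in\reals^{2n}$ consist of $n$ zeros followed by $z$.
For $p=r,\ldots,1$, obtain $(M_{p-1},x^{(p-1)})$ from $(M_p,x^{(p)})$ by the tropical exchange at $k_p$.
Since $-M_rx^{(r)}=z$, Lemma~\ref{exchange} gives $-M_px^{(p)}=\lambda^{(p)}$ for all $p$.
The $k_p$-entry of $\lambda^{(p)}$ is $-s_p(\lambda)$.
Thus Lemma~\ref{exchange}, with the sign $-\ep_p$, also gives
\[x^{(p-1)}=F_{-\ep_p,k_p}^{M_p}\,x^{(p)}+[-\ep_ps_p(\lambda)]_+\e_{k_p}.\]
The matrix in this equation does not depend on $\lambda$.
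Row $k_p$ of $B_p$ is the negative of row $k_p$ of $B_{p-1}$, so the matrix acts as $F_p$ on vectors whose last $n$ entries vanish.
Combining these equations for $p=r,\ldots,1$, we see that the first $n$ entries of $x^{(0)}$ form the vector $\ell(z)+\alpha_r(\lambda)$, where $\ell$ is linear.

By Lemma~\ref{convex}, each entry of $\alpha_r(\eta_\kk^{-1}(z))$ is therefore a convex function of $z$.
It vanishes on a neighborhood of $\eta_\kk(\zeta)$, because $s_q$ has sign $\ep_q$ near $\zeta$.
A convex function that vanishes on a nonempty open set is nonnegative.
\end{proof}

\subsection{Crossing a hyperplane}
Consider the row vectors $\e_{k_p}^TE_{p-1}\cdots E_1$ for all $p$ and for \emph{all} choices of signs in the factors.
Each is a row of a matrix in $GL_n(\integers)$, and so is a primitive integer vector.
Let $\HH$ be the finite set of hyperplanes that are their kernels.
For every $\lambda$, the number $s_p(\lambda)$ is obtained by applying one of these rows to $\lambda$.
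Thus vectors outside the hyperplanes are generic, and the sign of each $s_p$ is constant on each open chamber of $\HH$.

\begin{proposition}\label{crossing}
Suppose $\zeta$ and $\lambda$ lie in adjacent chambers of $\HH$, separated by the hyperplane $H$.
Let $\beta$ be the primitive integer row vector with kernel $H$ and $\beta\zeta>0$.
Let $\kappa=N(\zeta)-N(\lambda)$.
\begin{enumerate}
\item\label{one d} There is a number $d$ such that $d_{k_p}=d$ whenever $s_p(\zeta)$ and $s_p(\lambda)$ differ in sign.
\item\label{sign} $\kappa\beta\ge0$.
\item\label{bend} If $B$ has no zero column, then $\eta_\kk$ is given by the same linear map on the two chambers if and only if $\kappa=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the notation of Section~\ref{lin sec} for this $\zeta$.
Choose a point $\lambda_0$ in the closure of both chambers that lies on no hyperplane of $\HH$ except $H$.
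Let $S$ be the set of $p$ with $s_p(\lambda_0)=0$.
For $p\notin S$, continuity shows that $s_p$ has sign $\ep_p$ on both chambers.
If $S$ is empty, there is nothing more to prove, so assume it is not.

On the closure of the chamber of $\zeta$, the function $s_p$ is given by the row $\e_{k_p}^TL_{p-1}$.
If $p\in S$, this row vanishes at $\lambda_0$, so its kernel is $H$.
It is primitive and has sign $\ep_p$ at $\zeta$, and therefore
\begin{equation}\label{row}
\e_{k_p}^TL_{p-1}=\ep_p\beta\qquad\text{for }p\in S.
\end{equation}
By \eqref{c facts}, $c_p=\ep_pd_{k_p}D^{-1}\beta^T$.
But $c_p$ is a column of a matrix in $GL_n(\integers)$, so it too is primitive.
Only one positive multiple of $D^{-1}\beta^T$ is a primitive integer vector.
Thus $d_{k_p}$ has the same value $d$ for all $p\in S$, which proves Assertion~\eqref{one d}.
Writing $\beta^\vee=dD^{-1}\beta^T$, we have $c_p=\ep_p\beta^\vee$ for $p\in S$.

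Only indices in $S$ contribute to the sums $\alpha_p(\lambda)$, so each $\alpha_p(\lambda)$ is a multiple of $\beta^\vee$.
Also $\beta B\beta^\vee=0$, because $BD^{-1}$ is skew-symmetric.
For $p\in S$, Proposition~\ref{dominance}\eqref{formula} and \eqref{row} now give
\[s_p(\lambda)=\ep_p\beta\bigl(\lambda+B\alpha_{p-1}(\lambda)\bigr)=\ep_p\,\beta\lambda.\]
Since $\beta\lambda<0$, the sign of $s_p$ changes for exactly the indices $p\in S$.
Consequently
\[\kappa=\sum_{p\in S}\ep_p\qquad\text{and}\qquad
\alpha_r(\lambda)=|\beta\lambda|\sum_{p\in S}c_p=|\beta\lambda|\,\kappa\beta^\vee.\]
The entries of $\beta^\vee$ have the same signs as the entries of $\beta$, so Assertion~\eqref{sign} follows from Proposition~\ref{dominance}\eqref{nonneg}.

Finally, $\eta_\kk$ agrees with $L_r$ on the chamber of $\zeta$, and we have shown that $\eta_\kk(\lambda)=L_r\bigl(\lambda+|\beta\lambda|\,\kappa B\beta^\vee\bigr)$ on the other chamber.
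If $B$ has no zero column, then neither does any $B_p$, because mutation preserves zero columns and is an involution.
In that case $B\beta^\vee\ne0$ by \eqref{c facts}, and Assertion~\eqref{bend} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{monotone}]
A small perturbation cannot decrease $N_d(\lambda)$ and does not change $N_d(\lambda')$.
Thus we may assume that $\lambda$ and $\lambda'$ lie in open chambers, that all entries of $\lambda'-\lambda$ are positive, and that the segment from $\lambda$ to $\lambda'$ meets the hyperplanes of $\HH$ one at a time.

At one of the crossings, apply Proposition~\ref{crossing} with $\zeta$ in the chamber being entered.
Then $\beta(\lambda'-\lambda)>0$, so $\beta$ has a positive entry, and Assertion~\eqref{sign} implies that $\kappa\ge0$.
By Assertion~\eqref{one d}, one of the counts $N_d$ increases by $\kappa$ at this crossing and the others are unchanged.
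\end{proof}

\subsection{Constant sign counts}
Any two chambers of $\HH$ are connected by a chain of adjacent chambers.
Thus Assertions~\eqref{one d} and~\eqref{bend} of Proposition~\ref{crossing} also prove the following theorem.

\begin{theorem}\label{constant}
Suppose $B$ has no zero column.
Then $N$ is constant on generic vectors if and only if $\eta_\kk$ is linear.
In that case, each $N_d$ is constant on generic vectors.
\end{theorem}

In particular, homomesy holds for every sequence whose mutation map is a permutation of coordinates, whether or not the sequence comes from a bipartite matrix.

\begin{remark}\label{dilog}
Nakanishi~\cite{NakPer} attaches a dilogarithm identity to every period of a cluster pattern.
In the tropical limit, that identity says that one combination of the $N_d$, weighted by the symmetrizer, is constant.
For a period of a skew-symmetric matrix, this is another proof that $N$ is constant.
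The identity does not separate the different values of $d$, and it does not apply to the non-periodic sequences that we need in Section~\ref{aff sec}.
\end{remark}

\section{Tropical $T$-systems}
In this section, we rewrite a tropical $T$-system as a sequence of mutations and compute its sign counts at two special vectors.

\subsection{Definitions and background}
Declare each of the vertices $1,\ldots,n$ to be even or odd.
Let $\Gamma$ and $\Delta$ be nonnegative integer $n\times n$ matrices such that
\begin{itemize}
\item $\Gamma_{uv}=\Delta_{uv}=0$ when $u$ and $v$ have the same parity,
\item $\Gamma_{uv}\Delta_{uv}=0$ for all $u$ and $v$,
\item $D\Gamma$ and $D\Delta$ are symmetric for some positive diagonal matrix $D$, and
\item $\Gamma\Delta=\Delta\Gamma$.
\end{itemize}
We assume that $n\ge2$ and that the graph of $\Gamma+\Delta$ is connected.
Up to transposing the matrices, this is the setting of~\cite{Chin,CP}.
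The bipartite recurrent quivers of~\cite{GP1,GP2} are the case $D=I$.

A \newword{solution} of the tropical $T$-system is a family of vectors $T(t)\in\reals^n$ for $t\in\integers$, with $T(t)$ supported on the vertices of the same parity as $t$, such that
\begin{equation}\label{T sys}
T(t+1)+T(t-1)=\max\bigl(\Gamma\,T(t),\,\Delta\,T(t)\bigr)\qquad\text{for all }t.
\end{equation}
A solution is determined by its values at any two consecutive times, and these can be chosen freely.
A vertex is \newword{active} at time $t$ if its parity differs from that of $t$.
Set $y(t)=(\Delta-\Gamma)T(t)$.
The mutation at an active vertex $v$ at time $t$ is \newword{red} if $y_v(t)<0$, is \newword{blue} if $y_v(t)>0$, and is a \newword{tie} if $y_v(t)=0$.

Let $B(t)$ be the matrix that agrees with $\Gamma-\Delta$ in the rows active at time $t$ and with $\Delta-\Gamma$ in the other rows.
Then $DB(t)$ is skew-symmetric and $B(t+1)=-B(t)$.

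\begin{lemma}\label{belt}
Mutating $B(t)$ once at each active vertex, in any order, produces $B(t+1)$.
For a solution $T$, the corresponding tropical exchanges send $T(t-1)+T(t)$ to $T(t)+T(t+1)$, and the corresponding mutation maps send $y(t)-y(t-1)$ to $y(t+1)-y(t)$.
The entry being mutated at the step $v$ is $y_v(t)$.
\end{lemma}
\begin{proof}
No two active vertices are adjacent, so mutation at one of them does not change the row or column of another.
The mutations negate every entry in an active row or column.
To the entry indexed by inactive vertices $u$ and $u'$, they add $(\Delta\Gamma-\Gamma\Delta)_{uu'}=0$.
Thus the result is $B(t+1)$.
The tropical exchange at $v$ is the $v$-entry of \eqref{T sys}.
Since $-B(t)\bigl(T(t-1)+T(t)\bigr)=y(t)-y(t-1)$, the remaining assertions follow from Lemma~\ref{exchange}.
\end{proof}

Thus an interval of times beginning at $t_0$ defines a sequence of mutations of $B(t_0)$.
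The number of blue mutations in the interval is the sign count of the vector $\lambda=y(t_0)-y(t_0-1)$, and this vector is generic exactly when the interval contains no ties.

We will also need vectors $\lambda$ that may not come from solutions.
For any $\lambda$, write its image at time $t$ as $y(t)-y(t-1)$, with $y(t)$ supported on the vertices active at time $t$, and color the mutations by the signs of $y(t)$ as before.
The definition of the mutation map becomes the tropical $Y$-system
\begin{equation}\label{Y sys}
y(t+1)+y(t-1)=\Delta[y(t)]_+-\Gamma[-y(t)]_+.
\end{equation}

\subsection{Two special orbits}
Let $\nu$ be a positive Perron--Frobenius eigenvector of $\Gamma+\Delta$.
Its eigenspace is a line, and $\Gamma$ and $\Delta$ commute with $\Gamma+\Delta$, so
\[\Gamma\nu=\rho_\Gamma\nu\qquad\text{and}\qquad\Delta\nu=\rho_\Delta\nu\]
for some $\rho_\Gamma,\rho_\Delta\ge0$.
(This observation is from~\cite{Stembridge}, and is used throughout~\cite{GP1,GP2}.)
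Restricting $\nu$, we see that every component of $\Delta$ has spectral radius~$\rho_\Delta$.
If $\rho_\Delta<2$, then the Cartan matrix $2I-\Delta$ is of finite type, all of its components have the same Coxeter number $h_\Delta$, and $\rho_\Delta=2\cos(\pi/h_\Delta)$.
If $\rho_\Delta=2$, then every component is of affine type.
We say accordingly that $\Delta$ is of \newword{finite type} or of \newword{affine type}, and similarly for $\Gamma$.

Write $n_d$ for the number of vertices $v$ with $d_v=d$.

\begin{lemma}\label{count}
If $\Delta$ is of finite type, then any $h_\Delta$ consecutive times contain exactly $n_dh_\Delta/2$ mutations at vertices $v$ with $d_v=d$.
The same holds for $\Gamma$.
\end{lemma}
\begin{proof}
Each vertex is active at every second time, so the lemma is clear when $h_\Delta$ is even.
If $h_\Delta$ is odd, then every component of $\Delta$ is of type $A_{h_\Delta-1}$.
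On such a component, $d_v$ is constant and there are equally many even and odd vertices.
Thus $n_d/2$ of the vertices in question are active at every time.
\end{proof}

The sign pattern in the next lemma is familiar from the tropical $Y$-systems of products of Dynkin diagrams~\cite{NakCFT}.

\begin{lemma}\label{special}
Start the sequence of mutations at any time.
\begin{enumerate}
\item If $\Delta$ is of finite type and $\lambda=\nu$, then all mutations at the first $h_\Delta$ times are blue, and they carry $\lambda$ to $-\nu$.
\item If $\Gamma$ is of finite type and $\lambda=-\nu$, then all mutations at the first $h_\Gamma$ times are red, and they carry $\lambda$ to $\nu$.
\item If $\Gamma$ is not of finite type and $\lambda=-\nu$, then all mutations are red.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t_0$ be the starting time.
By \eqref{Y sys}, $y(t_0+j)$ is a scalar $b_j$ times the restriction of $\nu$ to the active vertices, where
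\[b_{j+1}+b_{j-1}=\rho_\Delta[b_j]_+-\rho_\Gamma[-b_j]_+.\]
In the first case, $(b_{-1},b_0)=(-1,1)$.
With $\theta=\pi/h_\Delta$, induction gives
\[b_j=\frac{\sin\bigl((j+\frac12)\theta\bigr)}{\sin(\theta/2)}\qquad\text{for }-1\le j\le h_\Delta.\]
This is positive for $0\le j\le h_\Delta-1$, and $(b_{h_\Delta-1},b_{h_\Delta})=(1,-1)$.
The second case is the same, with $-b_j$ in place of $b_j$ and $\Gamma$ in place of $\Delta$.
In the third case, $\rho_\Gamma\ge2$, so the sequence $-b_{-1},-b_0,-b_1,\ldots$ begins with $-1,1$ and is increasing.
\end{proof}

\section{Tropical $T$-systems in finite type}
In this section, we prove the following theorem.
Applying it to two consecutive half-periods and summing over $d$ gives $nh_\Gamma$ red mutations per period, which is Chin's conjecture.

\begin{theorem}\label{finite main}
Suppose $\Gamma$ and $\Delta$ are of finite type.
Take any solution of the tropical $T$-system and any $h_\Gamma+h_\Delta$ consecutive times.
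Among the mutations at these times and at vertices $v$ with $d_v=d$, at most $n_dh_\Gamma/2$ are red and at most $n_dh_\Delta/2$ are blue.
If there are no ties at these times, then both bounds are equalities.
\end{theorem}
\begin{proof}
Let $\kk$ be the sequence of mutations for these times, and let $\lambda$ be the vector determined by the solution.
By Lemma~\ref{special}, the vector $\nu$ gives $h_\Delta$ blue times followed by $h_\Gamma$ red times, while $-\nu$ gives $h_\Gamma$ red times followed by $h_\Delta$ blue times.
Thus both vectors are generic, and Lemma~\ref{count} says that
\[N_d(-\nu)=N_d(\nu)=n_dh_\Delta/2.\]

Suppose first that $\lambda$ is generic.
Choose $C>0$ with $-C\nu\le\lambda\le C\nu$.
Sign counts are unchanged by positive scaling, so Theorem~\ref{monotone} gives
\[N_d(-\nu)\le N_d(\lambda)\le N_d(\nu).\]
Thus exactly $n_dh_\Delta/2$ of the mutations in question are blue.
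By Lemma~\ref{count}, there are $n_d(h_\Gamma+h_\Delta)/2$ of them in all, so exactly $n_dh_\Gamma/2$ are red.

The argument did not require $\lambda$ to come from a solution.
If $\lambda$ is not generic, apply it to a nearby generic vector.
Every red mutation remains red and every blue mutation remains blue, so the stated bounds follow.
\end{proof}

\begin{remark}
When $\Delta=0$, we have $h_\Delta=2$, and the number $nh_\Gamma$ of red mutations per period is the number of roots in the root system of $\Gamma$.
This is the main theorem of~\cite{CP}.
Theorem~\ref{finite main} refines it by counting separately the mutations at long and at short simple roots.
\end{remark}

\section{Tropical $T$-systems in affine type}\label{aff sec}
Suppose now that $\Delta$ is of finite type, and write $h=h_\Delta$.
Let $w_0$ be the longest element of the Weyl group of $2I-\Delta$.
In simple-root coordinates, $-w_0$ is a permutation matrix $\sigma$ with $\sigma^2=I$.
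It acts on each component of $\Delta$ as the usual Dynkin diagram involution.
We will prove the following theorem.

\begin{theorem}\label{affine main}
Suppose $\Gamma$ is of affine type and $\Delta$ is of finite type, and let $T$ be any real solution of the tropical $T$-system.
\begin{enumerate}
\item\label{resolution}
For $|t|$ large enough, $T(t+1)+T(t-1)=\Gamma\,T(t)$.
There are vectors $\xi^+$ and $\xi^-$ with $\Gamma\xi^\pm=2\xi^\pm$ such that, for each vertex $v$ and for $t$ of the same parity as $v$, the sequence $T_v(t)-|t|\,\xi_v^\pm$ is eventually periodic as $t\to\pm\infty$.
\item\label{conservation}
$\xi^-=\sigma\xi^+$.
\end{enumerate}
\end{theorem}

The linear equation in Assertion~\eqref{resolution} does not couple different components of $\Gamma$, so this assertion is soliton resolution.
On each component, $\xi^\pm$ is a multiple of the shortest positive imaginary root, and the multiple is, up to normalization, the speed of that affine slice.
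We will see that $\sigma$ commutes with $\Gamma$, so it carries each slice isomorphically to a slice.
Thus Assertion~\eqref{conservation} is speed conservation.
In type $\hat A\otimes A_m$, the map $\sigma$ reverses the order of the $m$ slices, as in~\cite{GP2}.

\subsection{Soliton resolution}
We begin with a quantitative statement that does not require $\Gamma$ to be of affine type.

\begin{theorem}\label{blue bound}
Suppose $\Delta$ is of finite type and $\Gamma$ is not.
Then every solution of the tropical $T$-system has at most $nh/2$ blue mutations over all times $t\in\integers$.
Some solution has exactly $nh/2$.
\end{theorem}

For any time $t_0$, let $T^*$ be the solution with $T^*_v(t_0)=-\nu_v$ and $T^*_v(t_0+1)=\nu_v$ at the vertices of the appropriate parities.

\begin{lemma}\label{reference}
Suppose $\Delta$ is of finite type and $\Gamma$ is not.
For the solution $T^*$, all mutations at the times $t_0-h+1,\ldots,t_0$ are blue and all other mutations are red.
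\end{lemma}
\begin{proof}
Set $a=\rho_\Gamma-\rho_\Delta>0$.
On their respective supports, $y(t_0)$ agrees with $a\nu$ and $y(t_0+1)$ agrees with $-a\nu$.
Thus $y(t_0+1)-y(t_0)=-a\nu$, and Lemma~\ref{special} says that all mutations after time $t_0$ are red.
The family $t\mapsto T^*(2t_0-t)$ is also a solution, and its vector $\lambda$ at time $t_0$ is $y(t_0)-y(t_0+1)=a\nu$.
By Lemma~\ref{special} again, it has $h$ blue times starting at $t_0$, followed only by red times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blue bound}]
Take any finite interval of times, with corresponding vector $\lambda$, and choose $C>0$ with $\lambda\le C\nu$.
By Lemma~\ref{special}, the vector $\nu$ is generic and has blue mutations only at the first $h$ times.
Thus Theorem~\ref{monotone} and Lemma~\ref{count} give $N(\lambda)\le N(\nu)\le nh/2$.
The interval was arbitrary, so the bound holds for the entire solution.
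It is attained by $T^*$, by Lemmas~\ref{count} and~\ref{reference}.
\end{proof}

\begin{remark}
When $\Gamma$ is of affine type, the number of blue mutations is not constant, even among solutions without ties.
For the constant solution $T_v(t)=\nu_v$, every mutation is red.
\end{remark}

A \newword{$\Gamma$-solution} is a family $X(t)$, with the same supports as a solution, such that $X(t+1)+X(t-1)=\Gamma X(t)$ for all $t\in\integers$.
Define a \newword{$\Delta$-solution} similarly.

\begin{lemma}\label{free}
If $\Gamma$ is of affine type and $X$ is a $\Gamma$-solution, then there is a vector $\xi$ with $\Gamma\xi=2\xi$ such that $X_v(t)-t\xi_v$ is periodic for $t$ of the same parity as $v$.
\end{lemma}
\begin{proof}
The matrix $\Gamma$ is diagonalizable with eigenvalues in $[-2,2]$.
Since it is an integer matrix, Kronecker's theorem says that each eigenvalue is $2\cos\phi$ for some rational multiple $\phi$ of $\pi$.
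Solving the recurrence on each eigenspace, we see that $X(t)$ is a periodic sequence plus $t\bigl(u+(-1)^tu'\bigr)$, where $\Gamma u=2u$ and $\Gamma u'=-2u'$.
When $t$ and $v$ have opposite parities, $X_v(t)=0$, so $u_v+(-1)^tu'_v=0$.
When they have the same parity, we therefore have $u_v+(-1)^tu'_v=2u_v$.
Take $\xi=2u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine main}\eqref{resolution}]
By Theorem~\ref{blue bound}, there are no blue mutations when $|t|$ is large, so the maximum in \eqref{T sys} is $\Gamma\,T(t)$.
Thus $T$ agrees with one $\Gamma$-solution in the distant future and with another in the distant past.
Apply Lemma~\ref{free} to each, negating $\xi$ for the second.
\end{proof}

\subsection{Speed conservation}
It remains to compare $\xi^+$ and $\xi^-$.
We bound $T$ below by its linearization at $T^*$, once in each direction of time.

\begin{lemma}\label{sigma}
Every $\Delta$-solution $X$ has $X(t-h)=-\sigma X(t)$.
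The matrix $\sigma$ commutes with $\Gamma$.
\end{lemma}
\begin{proof}
We use two standard facts about a finite Weyl group with Coxeter number~$h$.
(See \cite[Chapter~V, \S6]{Bourbaki} and \cite[Section~2]{ga}.)
First, the eigenvalues of $\Delta$ have the form $2\cos(j\pi/h)$ for integers $0<j<h$.
Second, form the product of the even simple reflections and the product of the odd simple reflections.
Then an alternating product of $h$ of these two elements equals $w_0$.

On the eigenspace for $2\cos(j\pi/h)$, the recurrence gives $X(t-h)=(-1)^jX(t)$.
Since $\Delta$ is diagonalizable, there is a polynomial $P$ such that $X(t-h)=P(\Delta)X(t)$ for all $X$ and $t$.
In simple-root coordinates, passing from $X(t)+X(t+1)$ to $X(t-1)+X(t)$ applies the simple reflections at all vertices of one parity.
After $h$ such steps, we find that $P(\Delta)$ and $w_0$ agree on $X(t)+X(t+1)$, which is an arbitrary vector.
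Thus $\sigma=-P(\Delta)$, and this commutes with $\Gamma$.
\end{proof}

\begin{proposition}\label{lower}
Suppose $\Delta$ is of finite type and $\Gamma$ is not.
Let $T$ be any solution and let $X$ be the $\Gamma$-solution that agrees with $T$ at times $t_0$ and $t_0+1$.
Then $T(t-h)\ge-\sigma X(t)$ for all $t\le t_0$.
\end{proposition}
\begin{proof}
Fix $t\le t_0$ and view both sides as functions of $x=T(t_0)+T(t_0+1)\in\reals^n$.
The right side is linear.
Each entry of the left side is convex, by Lemmas~\ref{convex} and~\ref{belt}.
Thus it is enough to show that the two sides agree on a nonempty open set.

Suppose $x$ is close enough to $T^*(t_0)+T^*(t_0+1)$.
Then the mutations at the times $t-h+1,\ldots,t_0$ have the colors given in Lemma~\ref{reference}.
In particular, $T$ agrees with a $\Delta$-solution at the times $t_0-h,\ldots,t_0+1$, so Lemma~\ref{sigma} gives
\[T(t_0+1-h)=-\sigma X(t_0+1)\qquad\text{and}\qquad T(t_0-h)=-\sigma X(t_0).\]
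The mutations at the times $t-h+1,\ldots,t_0-h$ are red.
Since $\sigma$ commutes with $\Gamma$, continuing backwards gives $T(t-h)=-\sigma X(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine main}\eqref{conservation}]
Choose $t_0$ so large that $T$ agrees with a $\Gamma$-solution $X$ at all times $t\ge t_0$.
By Lemma~\ref{free}, $X_v(t)-t\xi^+_v$ is bounded over all $t$ of the same parity as $v$, including negative $t$.
Divide the inequality of Proposition~\ref{lower} by $|t|$ and let $t\to-\infty$ through each parity.
The result is $\xi^-\ge\sigma\xi^+$.

The family $t\mapsto T(-t)$ is also a solution, with the roles of $\xi^+$ and $\xi^-$ exchanged, so $\xi^+\ge\sigma\xi^-$.
Since $\sigma$ is a permutation matrix and an involution, this says that $\sigma\xi^+\ge\xi^-$.
The two inequalities give $\xi^-=\sigma\xi^+$.
\end{proof}

\end{document}
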